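\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cc}{\curvearrowright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ran}{ran}

\title[Classification up to Additive Conjugacy]{The Classification of Orthogonal Representations up to Additive Conjugacy}
\author{Claude}
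\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two orthogonal or unitary representations of a countable group $G$ are additive conjugates when they are isomorphic as abstract $\Z G$-modules. We determine when this happens, for all groups and all representations on separable spaces. The criterion involves only closed subspaces and bounded operators: the representations must be topologically isomorphic modulo ``soft'' parts, which satisfy a descending chain condition and for which the same systems of linear equations are solvable. We also characterize the pairs of representations that admit a discontinuous additive intertwiner, and show that a representation is soft exactly when its Hilbert space has a compact group topology for which $G$ acts continuously. As an application, an ICC group satisfies the weak Atiyah conjecture if and only if $\ell^2(G)$ has such a topology. In that case the regular representation is an additive conjugate of uncountably many irreducible representations.
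\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group and let $G \cc^\pi \cH$ be an orthogonal representation on a separable real Hilbert space.\footnote{A unitary representation is regarded as an orthogonal one by restricting scalars.} If we forget the inner product, the topology and the real scalars, what remains of $\cH$ is a module over the countable ring
\[
R=\Q G .
\]
Chase, Hann-Caruthers and Tamuz \cite{CHT} call two representations \emph{additive conjugates} if some additive bijection, possibly discontinuous, intertwines them. This says precisely that the two $R$-modules are isomorphic. They observed that it is also equivalent to conjugacy of the algebraic actions of $G$ on the Bohr compactifications of the two Hilbert spaces. They proved, for finitely generated groups, that additive conjugacy preserves the existence of almost invariant vectors, and they classified the irreducible representations of $\Z$. They asked what else is preserved, and left open the classification for other groups.

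Here we decide when two arbitrary representations of an arbitrary countable group are additive conjugates. The answer is phrased in terms of the solution spaces of finite systems of linear equations over $R$.

For a finitely presented left $R$-module $P$ and any left $R$-module $M$, write
\[
M(P)=\Hom_R(P,M).
\]
If $P=R^n/R^mA$ for an $m\times n$ matrix $A$, then $\cH(P)$ is the Hilbert space $\ker\pi(A)\subseteq\cH^n$. In particular $\cH(R)=\cH$. A homomorphism $f\colon P\to Q$ induces $f^*\colon M(Q)\to M(P)$ by composition. This map is multiplication by a matrix over $R$, and so is a bounded operator when $M=\cH$. The letters $P$ and $Q$ will always denote finitely presented modules. Up to isomorphism there are only countably many such modules, and countably many homomorphisms between them.

\begin{definition}\label{def:soft}
A \emph{subsystem} $E$ of $\cH$ is a family of closed linear subspaces $E(P)\subseteq\cH(P)$ such that $f^*E(Q)\subseteq E(P)$ for every $f\colon P\to Q$.
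\begin{enumerate}
\item $E$ is \emph{soft} if, for every sequence $P_0\to P_1\to P_2\to\cdots$, the closure of the image of $E(P_n)$ in $E(P_0)$ is eventually independent of $n$.
\item The \emph{profile} of $E$ is the set of all $f\colon P\to Q$ with $E(P)\subseteq f^*\cH(Q)$.
\end{enumerate}
Softness and the profile of $\pi$ are defined by taking $E(P)=\cH(P)$.
\end{definition}

Thus a profile is a subset of a fixed countable set. It records, for pairs of systems of equations, whether each solution of the first that lies in $E$ comes from a solution of the second in $\cH$. When $G$ is finitely generated, the absence of almost invariant vectors is a single entry in the profile of $\pi$, namely the surjectivity of the Laplacian.

\subsection{Main results}
Throughout, $G$ is countable and Hilbert spaces are separable. Representations are \emph{conjugate} if a linear isometric bijection intertwines them. Our main result is the following.

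\begin{theorem}\label{thm:main}
$G\cc^\pi\cH$ and $G\cc^{\pi'}\cK$ are additive conjugates if and only if there are soft subsystems $E$ of $\cH$ and $F$ of $\cK$ such that
\begin{enumerate}
\item $E$ and $F$ have the same profile, and
\item there are bounded invertible linear operators
\[
U_P\colon \cH(P)/E(P)\longrightarrow\cK(P)/F(P)
\]
with $U_Pf^*=f^*U_Q$ for every $f\colon P\to Q$.
\end{enumerate}
\end{theorem}

In words, an additive conjugacy preserves the whole topological linear structure modulo a soft part, and all that it need preserve of the soft part is the profile. No set-theoretic hypothesis is used. The case in which $E$ and $F$ are everything gives a countable list of yes-or-no invariants that is complete.

\begin{corollary}\label{cor:soft}
Two soft representations are additive conjugates if and only if they have the same profile.
\end{corollary}

The same objects govern automatic continuity. For linear maps, criteria of this kind were found for a single operator by Johnson and Sinclair \cite{JS,Sinclair}, and for abelian groups by Johnson \cite{Johnson}. For additive maps we obtain one that holds for every $G$.

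\begin{theorem}\label{thm:continuity}
There is a discontinuous additive intertwiner $\cH\to\cK$ if and only if $\cK$ has a soft subsystem $F$ such that $f^*F(Q)\neq0$ for every $f\colon R\to Q$ in the profile of $\cH$.
\end{theorem}

Call a representation \emph{rigid} if every additive intertwiner from a representation into it is continuous. By polar decomposition, an additive conjugate of a rigid representation is conjugate to it. By Theorem~\ref{thm:continuity}, a representation without nonzero soft subsystems is rigid. The opposite extreme has a dynamical description, which shows in particular that softness is an additive conjugacy invariant.

\begin{theorem}\label{thm:compact}
$G\cc^\pi\cH$ is soft if and only if the additive group of $\cH$ has a compact Hausdorff group topology in which every $\pi_g$ is continuous. This topology can be chosen metrizable.
\end{theorem}

The proofs of these results never use the inner product. They apply unchanged to representations by bounded operators on separable Banach spaces.

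For the regular representation $\lambda$ on the complex space $\ell^2(G)$, softness turns out to be a well-known problem. The group $G$ satisfies the \emph{weak Atiyah conjecture} (over $\Q$) if there is a positive integer $k$ such that, for every matrix $A$ over $R$, the von Neumann dimension of $\ker\lambda(A)$ lies in $\frac1k\Z$. This holds for free groups \cite{Linnell} and for $\mathrm{SL}_n(\Z)$ \cite{FL}; see \cite{FN} for further cases. Recall that $G$ is ICC if it is infinite and all of its nontrivial conjugacy classes are infinite.

\begin{theorem}\label{thm:atiyah}
An ICC group $G$ satisfies the weak Atiyah conjecture if and only if $\ell^2(G)$ has a compact Hausdorff group topology in which the left translations are continuous. In that case $\lambda$ is an additive conjugate of $\lambda\oplus\lambda$, and of uncountably many pairwise inequivalent irreducible unitary representations.
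\end{theorem}

So for a nonabelian free group, or for $\mathrm{SL}_3(\Z)$, the action on the Bohr compactification does not distinguish the regular representation from an irreducible one.

\subsection{Proof sketch}
An additive intertwiner $\xi$ induces maps $\cH(P)\to\cK(P)$, and we take $F(P)$ to be the separating space that measures the discontinuity of each of them. A gliding hump argument shows that $F$ is soft. This is an adaptation of the classical stability lemma of automatic continuity theory (see \cite{JewellSinclair} and \cite[\S5.2]{Dales}), and it gives necessity in Theorem~\ref{thm:main}.

The main point is that this lemma is the only obstruction. We lift the operators $U_P$ to an isomorphism by a back-and-forth construction of length $\fc=2^{\aleph_0}$, modelled on the uniqueness proof for saturated structures. Softness and the Mittag-Leffler theorem show that a partial lift extends across any countable pure extension, and that its extensions are parametrized by a Fr\'echet space. We must then choose an extension that makes no unsolvable system of equations solvable. There may be uncountably many systems to consider, but the bad extensions lie in cosets of only countably many subspaces, and equality of profiles forces these subspaces to be proper. A line in a generic direction meets each of the cosets at most once.

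Several ingredients come from the model theory of modules \cite{Prest}. The relation between purity and compact topologies is due to Warfield \cite{Warfield}, and our extension lemma can be read as a cotorsion property of the functor $F$, in the setting of Herzog \cite{Herzog}. Herzog, Paolini and Shelah \cite{HPS} have recently used Baire category to obtain a saturation property of Polish modules, and have classified those that are direct sums of countable modules. The link between the Atiyah conjecture and chain conditions goes back to Linnell \cite{Linnell} and Linnell and Schick \cite{LS}.

\subsection{Open questions and additional results}
For virtually polycyclic groups, subsystems can be replaced by subrepresentations, and irreducible representations fall into the two extreme cases.

\begin{theorem}\label{thm:polycyclic}
Let $G$ be virtually polycyclic.
\begin{enumerate}
\item $\pi$ and $\pi'$ are additive conjugates if and only if $\pi=\pi_0\oplus\pi_1$ and $\pi'=\pi_0'\oplus\pi_1'$, where $\pi_0,\pi_0'$ are conjugate, and $\pi_1,\pi_1'$ are soft and have the same profile.
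\item An irreducible $\pi$ is soft if every non-zero-divisor of the ring $\pi(R)$ is an injective operator. Otherwise it is rigid.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:polycyclic}, where we also list complete invariants for all representations of $\Z$. For some groups, by contrast, additive conjugacy is almost the same as conjugacy.

\begin{proposition}\label{prop:rigid}
Suppose that every nontrivial normal subgroup of $G$ has finite index, and that $G$ contains an infinite elementary abelian $p$-group. Then every representation in which all nonzero vectors have infinite orbits is rigid.
\end{proposition}

Thompson's group $V$ and the first Grigorchuk group are examples. The hypothesis on orbits means that the action on the Bohr compactification is ergodic \cite[\S3]{CHT}. For these groups, then, an ergodic Bohr action determines the representation up to conjugacy.

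We do not know whether part (1) of Theorem~\ref{thm:polycyclic} holds for every group, although we expect that it fails for free groups. Nor do we know whether softness of $\lambda$ implies the weak Atiyah conjecture when $G$ is not ICC.

\section{Definitions}

\subsection{Modules and solution spaces}
Modules are left $R$-modules unless we say otherwise. Additive maps between $\Q$-vector spaces are $\Q$-linear, so additive intertwiners are the same as module homomorphisms. We usually omit $\pi$ from the notation and write composition as juxtaposition, so that $f^*y=yf$. A homomorphism $\xi\colon M\to N$ induces maps $\xi_P\colon M(P)\to N(P)$, $x\mapsto\xi x$, which commute with every $f^*$.

Given $f\colon P\to Q$ and $h\colon P\to P'$, let $f'\colon P'\to Q'$ be the pushout of $f$ along $h$. Then $Q'$ is finitely presented, and for every module $M$ and every $z\in M(P')$,
\begin{equation}\label{eq:pushout}
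z\in f'^*M(Q')\quad\Longleftrightarrow\quad zh\in f^*M(Q).
\end{equation}
We also use the fact that a homomorphism from $P$ to a direct limit factors through one of the terms.

\subsection{Purity}\label{sec:purity}
A homomorphism $\xi\colon M\to N$ is \emph{pure} if, for all $f\colon P\to Q$ and $x\in M(P)$,
\[
\xi x\in f^*N(Q)\quad\Longrightarrow\quad x\in f^*M(Q).
\]
Taking $Q=0$ shows that $\xi$ is injective. A submodule is pure if its inclusion is. The following facts are standard \cite{Warfield,Prest}, and hold for right modules as well.
\begin{itemize}
\item It suffices to test purity when $P$ and $Q$ are free.
\item A submodule $M\subseteq N$ is pure if and only if every $N(P)\to(N/M)(P)$ is onto, and if and only if the inclusion stays injective after tensoring with any right module.
\item The union of a chain of pure submodules is pure. Since $R$ is countable, every countable subset of a module lies in a countable pure submodule.
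\item If $X$ is a compact Hausdorff abelian group on which $R$ acts by continuous endomorphisms, then every pure homomorphism from $X$ has a left inverse.
\end{itemize}
If $M\subseteq L$ is pure and $v\in L$, then there is a pure submodule $N\subseteq L$ that contains $M$ and $v$, with $N/M$ countable. Indeed, by the second fact we may take the preimage of a countable pure submodule of $L/M$ containing $v+M$.

\subsection{Separating spaces}
The \emph{separating space} of an additive map $\xi\colon X\to Y$ between Banach spaces is
\[
\fS(\xi)=\{y\in Y : \xi x_n\to y\text{ for some sequence }x_n\to0\}.
\]

\section{General properties of additive intertwiners}

We first check that the basic properties of separating spaces do not require linearity.

\begin{claim}\label{clm:separating}
Let $\xi\colon X\to Y$ be an additive map between Banach spaces.
\begin{enumerate}
\item $\fS(\xi)$ is a closed linear subspace, and the induced map $X\to Y/\fS(\xi)$ is linear and bounded.
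\item Let $T$ be a bounded operator from $Y$ to a Banach space. If $T\fS(\xi)=0$ then $T\xi$ is linear and bounded. Otherwise $T\xi$ is unbounded on every neighborhood of $0$.
\item If $\xi$ is a bijection then $\xi(\fS(\xi^{-1}))=\fS(\xi)$.
\end{enumerate}
\end{claim}
\begin{proof}
The closure $\Gamma$ of the graph of $\xi$ is a closed $\Q$-subspace of $X\oplus Y$, hence a real subspace. We have $\fS(\xi)=\{y:(0,y)\in\Gamma\}$ and
\[
\Gamma=\{(x,y): y-\xi x\in\fS(\xi)\}.
\]
So the graph of $X\to Y/\fS(\xi)$ is a closed linear subspace, and (1) follows from the closed graph theorem. This gives the first half of (2). An additive map that is bounded near $0$ is continuous, and if $T\xi$ is continuous then $T\fS(\xi)=0$; this gives the second half. Finally, $x\in\fS(\xi^{-1})$ means that $(x,0)\in\Gamma$, which means that $\xi x\in\fS(\xi)$.
\end{proof}

\begin{proposition}\label{prop:stability}
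If $\xi\colon\cH\to\cK$ is an additive intertwiner, then $F(P)=\fS(\xi_P)$ is a soft subsystem of $\cK$.
\end{proposition}
\begin{proof}
The maps $f^*$ are bounded and commute with $\xi$, so $F$ is a subsystem. Suppose that it is not soft. After passing to a subsequence, we have $P_0\to P_1\to\cdots$, with composites $f_{k,n}\colon P_k\to P_n$, for which the spaces $Y_n=\overline{f_{0,n}^*F(P_n)}$ strictly decrease. Let $q_n$ be the quotient map from $\cK(P_0)$ to $\cK(P_0)/Y_{n+1}$, and set
\[
T_{n,m}=q_n\,\xi_{P_0}f_{0,m}^*=q_nf_{0,m}^*\,\xi_{P_m}.
\]
By Claim~\ref{clm:separating}, $T_{n,n+1}$ is a bounded operator, while $T_{n,n}$ is unbounded on every neighborhood of $0$. So we can choose $x_n\in\cH(P_n)$ for $n=1,2,\dots$ in turn, such that $\|f_{k,n}^*x_n\|\le2^{-n}$ for $0\le k\le n$ and
\[
\|T_{n,n}x_n\|\ge n+\|T_{n,n+1}\|+\sum_{1\le m<n}\|T_{n,m}x_m\|.
\]
Let $x=\sum_{m\ge1}f_{0,m}^*x_m$ and $z_n=\sum_{m>n}f_{n+1,m}^*x_m$. Then $\|z_n\|\le1$, and
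\[
q_n\xi_{P_0}x=\sum_{1\le m\le n}T_{n,m}x_m+T_{n,n+1}z_n .
\]
Hence $\|\xi_{P_0}x\|\ge n$ for all $n$, which is absurd.
\end{proof}

Say that a representation has the \emph{kernel condition} if, for every sequence $(a_n)_n$ in $R$, the kernels of the products $a_n\cdots a_1$ are eventually constant.

\begin{claim}\label{clm:kernel}
If $E$ is a soft subsystem, then $E(R)$ is a subrepresentation with the kernel condition. If $E(R)=0$ then $E=0$.
\end{claim}
\begin{proof}
If $f\colon R\to R$ is right multiplication by $a$, then $f^*=\pi(a)$. So $E(R)$ is invariant, and the closures of $a_1^*\cdots a_n^*E(R)$ are eventually constant. Their orthogonal complements in $E(R)$ are the kernels in question. The last assertion holds because every $x\in E(P)$ takes its values in $E(R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By Proposition~\ref{prop:stability} it is enough to show that $F(R)=0$ for every soft subsystem $F$. Let $A\le G$ be an infinite elementary abelian $p$-group, and let $S$ be the ring of operators by which $\Q A$ acts on $F(R)$. It is an increasing union of finite products of fields, each isomorphic to $\Q$ or to $\Q(e^{2\pi i/p})$. By the kernel condition, $S$ has no infinite strictly decreasing sequence of idempotents. So its Boolean algebra of idempotents is finite, and $S$ is itself a finite product of such fields. The image of $A$ in $S$ is therefore finite. Thus $G$ does not act faithfully on $F(R)$, so it acts through a finite quotient, and so $F(R)=0$.
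\end{proof}

\section{Proofs}

\subsection{Preliminary claims}
We use the abstract Mittag-Leffler theorem \cite[Appendix A.1]{Dales}: if $Y_0\leftarrow Y_1\leftarrow\cdots$ are continuous maps with dense range between nonempty complete metric spaces, then the inverse limit projects onto a dense subset of each $Y_n$. We also use the open mapping theorem in the following form: the range of a continuous linear map between Fr\'echet spaces is either meager or the whole space.

Let $F$ be a soft subsystem of $\cK$, and let $C$ be a countable module. By adding generators and relations finitely many at a time, we can write $C$ as the direct limit of a sequence
\[
P_0\xrightarrow{\,t_0\,}P_1\xrightarrow{\,t_1\,}P_2\longrightarrow\cdots,
\]
with canonical maps $c_n\colon P_n\to C$. We may take $P_0=R$, with $c_0(1)$ any prescribed element. Since $F$ is soft, we can pass to a subsequence, keeping $P_0$, so that the image of $F(P_m)$ in $F(P_n)$ has the same closure $Y_n$ for all $m>n$. We call the result an \emph{adapted presentation} of $C$. Note that
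\[
Y_n=\overline{t_n^*F(P_{n+1})}=\overline{t_n^*Y_{n+1}}.
\]

Let $W$ be the space of homomorphisms $w\colon C\to\cK$ such that $wc\in F(P)$ for all $P$ and all $c\in C(P)$. Every such $c$ factors through some $c_n$, so $w\mapsto(wc_n)_n$ identifies $W$ with the inverse limit of the spaces $F(P_n)$, which is also the inverse limit of the spaces $Y_n$. Thus $W$ is a Fr\'echet space with seminorms $\|wc_n\|$, each of which is dominated by a multiple of the next.

\begin{claim}\label{clm:ML}
For an adapted presentation the following hold.
\begin{enumerate}
\item $\{wc_n:w\in W\}$ is dense in $Y_n$ for every $n$.
\item For any $e_n\in F(P_n)$, $n\ge0$, there are $z_n\in F(P_n)$ with $z_n-z_{n+1}t_n=e_n$ for all $n$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (1) is the Mittag-Leffler theorem for the maps $t_n^*\colon Y_{n+1}\to Y_n$. For (2), apply that theorem to the maps $u\mapsto(e_{n+1}+u)t_n$ from $Y_{n+1}$ to $Y_n$, which also have dense range. We get $u_n\in Y_n$ with $u_n=(e_{n+1}+u_{n+1})t_n$. Take $z_n=e_n+u_n$.
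\end{proof}

\subsection{Proof of main theorem}
For the next two statements, fix a soft subsystem $F$ of $\cK$, an abstract module $L$, and additive maps
\[
U_P\colon L(P)\to\cK(P)/F(P)
\]
that commute with every $f^*$. A \emph{partial lift} of $U$ is a homomorphism $\xi\colon M\to\cK$, defined on a pure submodule $M\subseteq L$, such that
\[
\xi x+F(P)=U_Px\qquad\text{for all $P$ and all }x\in M(P).
\]
The zero map on $M=0$ is a partial lift. Since each $P$ is finitely generated, the union of a chain of partial lifts is a partial lift, and it is pure if all of them are.

\begin{lemma}\label{lem:extend}
Let $\xi\colon M\to\cK$ be a partial lift, and let $N\supseteq M$ be a pure submodule of $L$ with $N/M$ countable. Then $\xi$ extends to a partial lift on $N$. Consequently it extends to a partial lift on $L$.
\end{lemma}
\begin{proof}
Let $q\colon N\to C=N/M$ be the quotient map, and choose an adapted presentation of $C$. By purity there are $x_n\in N(P_n)$ with $qx_n=c_n$. Then
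\[
m_n=x_n-x_{n+1}t_n\in M(P_n).
\]
Consider the sequence of modules $M\oplus P_n$, with connecting maps $(m,p)\mapsto(m+m_np,\,t_np)$. The maps $(m,p)\mapsto m+x_np$ identify its direct limit with $N$, since they induce isomorphisms on the submodule $M$ and on the quotient $C$. Hence, if $y_n\in\cK(P_n)$ satisfy
\begin{equation}\label{eq:compatible}
y_n-y_{n+1}t_n=\xi m_n\qquad\text{for all }n,
\end{equation}
then there is a homomorphism $\eta\colon N\to\cK$ that extends $\xi$ and has $\eta x_n=y_n$.

Choose any representative $y_n'$ of the coset $U_{P_n}x_n$. Because $\xi$ is a partial lift and $U$ commutes with $t_n^*$, the error
\[
e_n=\xi m_n-y_n'+y_{n+1}'t_n
\]
lies in $F(P_n)$. With $z_n$ as in Claim~\ref{clm:ML}(2), the elements $y_n=y_n'+z_n$ satisfy \eqref{eq:compatible} and still represent $U_{P_n}x_n$. To see that the resulting $\eta$ is a partial lift, let $x\in N(P)$. Write $qx=c_nh$ with $h\colon P\to P_n$. Then $x=m+x_nh$ with $m\in M(P)$, and $\eta x=\xi m+y_nh$ represents $U_Px$.

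The last assertion follows from Zorn's lemma and the remark at the end of \S\ref{sec:purity}.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:pure}
Assume that for every $f\colon P\to Q$ in the profile of $F$ and every $x\in L(P)$,
\begin{equation}\label{eq:reflect}
U_Px\in f^*\big(\cK(Q)/F(Q)\big)\quad\Longrightarrow\quad x\in f^*L(Q).
\end{equation}
If, in Lemma~\ref{lem:extend}, $\xi$ is pure and $|M|<\fc$, then the extension to $N$ can be chosen pure.
\end{proposition}
\begin{proof}
We keep the notation of the previous proof. For each $w\in W$, the map $\eta_w=\eta+wq$ is a partial lift extending $\xi$. A \emph{requirement} is a pair $(f,x)$ with $f\colon P\to Q$ and $x\in N(P)\setminus f^*N(Q)$. Say that $w$ \emph{violates} it if $\eta_wx\in f^*\cK(Q)$. We need a $w$ that violates no requirement.

For $f\colon P\to Q$ and $c\in C(P)$, define the linear subspace
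\[
W_{f,c}=\{w\in W: wc\in f^*\cK(Q)\}.
\]
There are countably many of these. The set of $w$ that violate $(f,x)$ is either empty or a coset of $W_{f,qx}$. In the first two steps we fix a requirement $(f,x)$, put $c=qx$, and show that if $W_{f,c}=W$ then this set is empty.

\medskip
\emph{Step 1: there are $n$ and $h\colon P\to P_n$ with $c=c_nh$ and}
\begin{equation}\label{eq:finite-stage}
h^*F(P_n)\subseteq f^*\cK(Q).
\end{equation}
Let $Z=\cK(Q)/\ker f^*$, and let $\iota\colon Z\to\cK(P)$ be the bounded injection induced by $f^*$. As $W_{f,c}=W$, there is a linear map $\theta\colon W\to Z$ with $\iota\theta w=wc$. Its graph is closed, so it is continuous. Hence for some $n$ and some constant $K$,
\[
\|\theta w\|\le K\|wc_n\|\qquad\text{for all }w\in W .
\]
By increasing $n$ we may assume that $c=c_nh$ for some $h$. Given $y\in Y_n$, Claim~\ref{clm:ML}(1) provides $w_j\in W$ with $w_jc_n\to y$. Then $(\theta w_j)_j$ is Cauchy, and its limit $z$ satisfies $\iota z=\lim_j w_jc_nh=yh$. Thus $h^*Y_n\subseteq f^*\cK(Q)$. Since $t_n^*F(P_{n+1})\subseteq Y_n$, replacing $(n,h)$ by $(n+1,t_nh)$ gives \eqref{eq:finite-stage}.

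\medskip
\emph{Step 2: no $w$ violates $(f,x)$.} Let $f'\colon P_n\to Q'$ be the pushout of $f$ along $h$. By \eqref{eq:pushout} and \eqref{eq:finite-stage}, $f'$ is in the profile of $F$. Suppose that $\eta_wx=yf$ with $y\in\cK(Q)$, and write $x=m+x_nh$ with $m\in M(P)$. Then
\[
\xi m=yf-(\eta_wx_n)h .
\]
Apply the purity of $\xi$ to the map $(f,h)\colon P\to Q\oplus P_n$. We obtain $m'\in M(Q)$ and $m''\in M(P_n)$ with $m=m'f+m''h$. So
\[
x=m'f+x'h,\qquad\text{where }x'=x_n+m''\in N(P_n).
\]
Now $(\eta_wx')h=(y-\xi m')f$, and so $\eta_wx'\in f'^*\cK(Q')$ by \eqref{eq:pushout}. As $\eta_w$ is a partial lift, \eqref{eq:reflect} applies to $f'$ and $x'$, and gives $x'\in f'^*L(Q')$. By \eqref{eq:pushout} again, $x'h\in f^*L(Q)$, and hence $x\in f^*L(Q)$. Since $N$ is pure in $L$, it follows that $x\in f^*N(Q)$. This contradicts the definition of a requirement.

\medskip
\emph{Step 3: the choice of $w$.} The subspace $W_{f,c}$ is the projection to $W$ of the Fr\'echet space $\{(w,y)\in W\times\cK(Q):wc=yf\}$. So it is meager whenever it is proper. By Baire's theorem, some $w_0\in W$ lies in none of the proper subspaces $W_{f,c}$. Each requirement $(f,x)$ is then violated by $sw_0$ for at most one $s\in\R$. Indeed, if $W_{f,qx}$ is proper this follows from the choice of $w_0$, and otherwise it follows from Step 2. There are at most $|N|+\aleph_0<\fc$ requirements, so for some $s$ the element $sw_0$ violates none of them.
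\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi\colon\cH\to\cK$ be an additive conjugacy. By Proposition~\ref{prop:stability},
\[
E(P)=\fS(\xi_P^{-1})\quad\text{and}\quad F(P)=\fS(\xi_P)
\]
are soft subsystems. By Claim~\ref{clm:separating}, $\xi_P$ maps $E(P)$ onto $F(P)$ and induces a bounded linear bijection $U_P$ between the quotients. These bijections commute with the maps $f^*$. Since $\xi_P$ also maps $f^*\cH(Q)$ onto $f^*\cK(Q)$, the profiles of $E$ and $F$ agree.

Conversely, let $E$, $F$ and $U$ be given. By composing with the quotient maps, we regard $U_P$ as defined on $\cH(P)$, and $U_P^{-1}$ as defined on $\cK(P)$. We check \eqref{eq:reflect} for $L=\cH$. Let $f$ be in the profile of $F$, and suppose that $U_Px\in f^*(\cK(Q)/F(Q))$. As $U_Q$ is onto, $U_Px=f^*U_Qz=U_Pf^*z$ for some $z\in\cH(Q)$. Thus $x-f^*z\in E(P)$. Since $f$ is also in the profile of $E$, we get $x\in f^*\cH(Q)$. By symmetry, the corresponding condition holds for $U^{-1}$.

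If $\xi\colon M\to\cK$ is a pure partial lift of $U$, then $\xi^{-1}\colon\xi M\to\cH$ is a pure partial lift of $U^{-1}$, and vice versa. So when $|M|<\fc$, two applications of Proposition~\ref{prop:pure} extend $\xi$ to a pure partial lift whose domain contains a prescribed vector of $\cH$, whose range contains a prescribed vector of $\cK$, and whose domain has cardinality at most $|M|+\aleph_0$.

List the elements of $\cH\times\cK$ as $(v_\alpha,v_\alpha')_{\alpha<\fc}$. Start with the zero map on $M_0=0$. At stage $\alpha+1$, add $v_\alpha$ to the domain and $v'_\alpha$ to the range, and at limit stages take unions. The domain at stage $\alpha<\fc$ has cardinality at most $|\alpha|+\aleph_0<\fc$, so the construction can always continue. The union of all stages is a module isomorphism $\cH\to\cK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:continuity}}
Let $\xi$ be a discontinuous additive intertwiner, and let $F(P)=\fS(\xi_P)$, which is soft. Suppose that $f\colon R\to Q$ is in the profile of $\cH$ and that $f^*F(Q)=0$. Then $\xi f^*=f^*\xi_Q$ is continuous, by Claim~\ref{clm:separating}. But $f^*\colon\cH(Q)\to\cH$ is onto, hence open, and so $\xi$ is continuous. This contradiction proves necessity.

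Conversely, let $F$ be as in the statement. Choose a countable dense pure submodule $M\subseteq\cH$. By Baire's theorem there is a $v\in\cH$ that lies outside $M+f^*\cH(Q)$ for every $f\colon R\to Q$ not in the profile of $\cH$. Let $N$ be a countable pure submodule containing $M$ and $v$, and let $q\colon N\to C=N/M$ be the quotient map. Take an adapted presentation of $C$ with $P_0=R$ and $c_0(1)=qv$.

Since $c_1$ lifts to $N(P_1)$, we have $v\in M+t_0^*\cH(P_1)$. So $t_0$ is in the profile of $\cH$, and by hypothesis $Y_0=\overline{t_0^*F(P_1)}\neq0$. By Claim~\ref{clm:ML}(1), some $w\in W$ has $wqv\ne0$. The map $wq\colon N\to\cK$ is a partial lift of $U=0$, so it extends to $\cH$ by Lemma~\ref{lem:extend}. The extension is nonzero and vanishes on the dense set $M$. It is therefore discontinuous. \qed

\subsection{Proof of Theorem~\ref{thm:compact}}
Suppose first that $\cH$ has a compact topology as in the statement. Multiplication by a positive integer is a continuous bijection, hence a homeomorphism, and so all of $R$ acts continuously. Thus for any sequence $P_0\to P_1\to\cdots$, the image $V_n$ of $\cH(P_n)$ in $\cH(P_0)$ is compact. If $\pi$ is not soft, we can arrange that the norm closures of the linear subspaces $V_n$ strictly decrease. Put $s_0=0$, and for $n\ge1$ choose $s_n\in s_{n-1}+V_n$ at norm distance at least $n$ from $V_{n+1}$. The compact sets $s_n+V_{n+1}$ decrease, so they have a common point. Its norm is at least $n$ for every $n$, which is impossible.

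Now suppose that $\pi$ is soft. Let $D=\Hom(\Q,\R/\Z)$. This is a compact metrizable group, and also a $\Q$-vector space of dimension $\fc$. Write $V^\vee=\Hom(V,D)$ for a $\Q$-vector space $V$. This functor is exact, and exchanges left and right modules. For a right module $J$ and a left module $M$ there are natural isomorphisms
\begin{equation}\label{eq:duality}
J^\vee(P)\cong(J\otimes_RP)^\vee,\qquad M^\vee\otimes_RP\cong M(P)^\vee .
\end{equation}
The first is adjunction. The second holds because both sides are right exact in $P$ and agree for $P=R$.

For each $m\times n$ matrix $B$ over $R$, the space $\cH^m/B\cH^n$ embeds in $D$. So we can choose $\varphi^B_1,\dots,\varphi^B_m\in\cH^\vee$ such that the kernel of $x\mapsto\sum_i\varphi^B_i(x_i)$ is exactly $B\cH^n$. In particular $\sum_i\varphi_i^BB_{ik}=0$ for each $k$. Let $J$ be a countable pure submodule of $\cH^\vee$ containing all the $\varphi_i^B$, and put $X=J^\vee$. As a closed subgroup of $D^J$, the module $X$ is compact and metrizable, and $R$ acts on it continuously. We show that $X\cong\cH$ as modules.

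The evaluation map $j\colon\cH\to X$ is pure. Indeed, if $x\in\cH^m$ and $jx=B\chi$ with $\chi\in X^n$, then
\[
\sum_i\varphi_i^B(x_i)=\sum_k\chi_k\Big(\sum_i\varphi^B_iB_{ik}\Big)=0,
\]
and so $x\in B\cH^n$. Apply Lemma~\ref{lem:extend} with $L=X$, $\cK=\cH$ and $F(P)=\cH(P)$, so that $U=0$. It extends $j^{-1}$ to $X$. Hence $\cH$ is isomorphic to a direct summand of $X$.

Next let $f\colon P\to Q$ be in the profile of $\pi$. By \eqref{eq:duality}, $\cH^\vee\otimes f$ is injective. As $J$ is pure, $J\otimes f$ is injective too, and so $f^*\colon X(Q)\to X(P)$ is onto. Thus \eqref{eq:reflect} holds for $L=X$. Since $|X|\le\fc$, Proposition~\ref{prop:pure} and transfinite induction give a pure homomorphism $X\to\cH$. It has a left inverse, because $X$ is compact. Hence $X$ is isomorphic to a direct summand of $\cH$.

We conclude with Pe{\l}czy\'nski's decomposition trick. We have $X\cong X^2$ because $D\cong D^2$ as abstract groups, and $\cH\cong\cH^2$ by Corollary~\ref{cor:soft}. Writing $\cH\cong X\oplus X'$, we get $\cH\cong X\oplus X\oplus X'\cong X\oplus\cH$. In the same way $X\cong X\oplus\cH$. \qed

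\subsection{Proof of Theorem~\ref{thm:atiyah}}
In this subsection $\cH=\ell^2(G)$. If $V\subseteq\cH^n$ is a complex subspace invariant under right translations, then $\dim V$ denotes the von Neumann dimension of its closure. This dimension is faithful and is continuous along increasing unions. Moreover $\dim V=\dim\ker T+\dim TV$ whenever $V$ is closed and $T$ is a bounded operator on $V$ commuting with right translations \cite[Chapter 1]{Luck}.

\begin{lemma}\label{lem:atiyah}
An ICC group satisfies the weak Atiyah conjecture if and only if $\lambda$ is soft.
\end{lemma}
\begin{proof}
For $f\colon P\to Q$ we have
\[
\dim f^*\cH(Q)=\dim\cH(Q)-\dim\cH(Q/fP).
\]
Under the conjecture these numbers all lie in $\frac1k\Z$, so every decreasing chain of the spaces $\overline{f^*\cH(Q)}$ stabilizes.

Conversely, let $\lambda$ be soft. Call $V\subseteq\cH$ \emph{definable} if $V=f^*\cH(Q)$ for some $f\colon R\to Q$. Left translates and sums of definable subspaces are definable. If $f_1$ and $f_2$ define $V_1$ and $V_2$, then their pushout defines $V_1\cap V_2$, by a map that factors through $f_1$. Furthermore,
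\begin{equation}\label{eq:modular}
\dim(V_1+V_2)+\dim(V_1\cap V_2)=\dim V_1+\dim V_2 .
\end{equation}
To see this, let $X_i$ be the orthogonal complement of $\ker f_i^*$ in $\cH(Q_i)$. The operator $(x_1,x_2)\mapsto f_1^*x_1+f_2^*x_2$ on $X_1\oplus X_2$ has range $V_1+V_2$, and its kernel is mapped bijectively onto $V_1\cap V_2$ by $(x_1,x_2)\mapsto f_1^*x_1$.

There is a nonzero definable $V$ whose intersection with each definable subspace is either zero or dense in $V$. Otherwise successive intersections would give a sequence $R\to P_1\to P_2\to\cdots$ contradicting softness. Let $d=\dim V>0$. For definable $V'$ and $g\in G$ we have $\dim(V'\cap gV)\in\{0,d\}$. So by \eqref{eq:modular}, adding $gV$ to $V'$ increases its dimension by $0$ or by $d$. The closure of $\sum_g gV$ is invariant under both left and right translations, and so equals $\cH$, as $G$ is ICC. Adding the translates one at a time, we find that $1-\dim V'\in d\Z$ for every definable $V'$. The case $V'=0$ gives $d=1/k$ for some integer $k$. Hence all definable subspaces have dimension in $\frac1k\Z$.

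Finally, let $A$ be a matrix with $n$ columns, and put $K_i=\{x\in\ker A:x_1=\dots=x_i=0\}$. The $i$th coordinate maps $K_{i-1}$ onto a definable subspace, with kernel $K_i$. Since $K_0=\ker A$ and $K_n=0$, it follows that $\dim\ker A\in\frac1k\Z$.
\end{proof}

The irreducible representations will come from generic pure states. Category arguments of this kind appear in Wright's work on regular completions \cite{Wright}.

\begin{lemma}\label{lem:generic}
Let $\cA$ be a separable unital C*-algebra that is weakly dense in a factor on $\cH$. Let $\cB$ be a countable set of positive matrices over $\cA$, each injective on the relevant power of $\cH$. Then $\cA$ has a faithful irreducible representation $\rho$ such that $\rho(b)$ is injective for all $b\in\cB$.
\end{lemma}
\begin{proof}
The pure states of $\cA$ form a Polish space. We claim that if $a_k\in\cA$ are positive and tend to $0$ in the weak operator topology, then $\inf_k\phi(a_k)=0$ for a dense $G_\delta$ set of pure states $\phi$. It suffices to show, for each $\epsilon>0$, that the open set $\{\phi:\inf_k\phi(a_k)<\epsilon\}$ is dense. By Choquet's lemma, open slices form a neighborhood base at each extreme point of a compact convex set. So each nonempty open set of pure states contains a nonempty set of the form $\{\phi:\phi(e)<\delta\}$, with $e$ self-adjoint. After adding a constant, the minimum of the spectrum of $e$ is $0$, and $\delta>0$. Choose a unit vector $v$ with $\langle ev,v\rangle<\min(\epsilon,\delta)$. For large $k$ the same inequality holds for $e+a_k$, and hence some pure state has $\phi(e+a_k)<\min(\epsilon,\delta)$. This proves the claim.

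We apply the claim to countably many sequences at once, and let $\rho$ be the GNS representation of a resulting pure state, with cyclic vector $\Omega$.

First, for an $n\times n$ matrix $b\in\cB$, normalized so that $\|b\|\le1$, and for $x$ in a countable dense subset of $\cA^n$, take $a_k=x^*(1-b)^kx$. In any representation, $(1-b)^k$ decreases to the projection onto the kernel of $b$. So the claim applies, and shows that $\rho(x)\Omega$ is orthogonal to $\ker\rho(b)$. These vectors are dense, so $\rho(b)$ is injective.

Second, for nonzero $x$ in a countable dense subset of $\cA$, let $I_x$ be the closed ideal generated by $(x^*x-\frac12\|x\|^2)_+$. It is nonzero, and hence weakly dense in the factor. So an increasing approximate unit $(u_k)_k$ of $I_x$ tends strongly to $1$, and we may take $a_k=1-u_k$. We get $\rho(I_x)\ne0$, and so $\|\rho(x)\|^2\ge\frac12\|x\|^2$. Hence $\rho$ is faithful.
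\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atiyah}]
The equivalence follows from Lemma~\ref{lem:atiyah} and Theorem~\ref{thm:compact}. Assume that $\lambda$ is soft. Then $\lambda\oplus\lambda$ is soft with the same profile, and Corollary~\ref{cor:soft} applies.

Fix a presentation matrix $A_P$ for each $P$. For each $f\colon P\to Q$, fix a matrix $C_f$ that implements $f^*$ on every module. Let $p_P$ and $p_f$ be the projections onto $\cH(P)$ and $\overline{f^*\cH(Q)}$. They are matrices over the $\mathrm{II}_1$ factor $\lambda(G)''$. Let $\cA$ be the C*-algebra generated by their entries and by $\lambda(G)$. Let $\cB$ consist of the injective positive matrices
\[
A_P^*A_P+p_P\qquad\text{and}\qquad C_fp_QC_f^*+1-p_f .
\]
Let $\rho$ be given by Lemma~\ref{lem:generic}, acting on $\cK$. We have $A_Pp_P=0$ and $p_fC_fp_Q=C_fp_Q$. Together with the injectivity of the matrices in $\rho(\cB)$, these identities show that $\rho(p_P)$ and $\rho(p_f)$ are the projections onto $\cK(P)$ and $\overline{f^*\cK(Q)}$.

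This has three consequences for the restriction of $\rho$ to $G$. It is irreducible, since $\rho(\cA)\subseteq\rho(G)''$. It is soft, since the relevant sequences of projections $p_f$ stabilize in $\cA$. And it has the same profile as $\lambda$. Indeed, by Douglas's range inclusion lemma \cite{Douglas}, $f$ is in its profile if and only if $\rho(p_P)\le K\rho(C_fp_QC_f^*)$ for some $K>0$. The same is true of $\lambda$, and $\rho$ is faithful. By Corollary~\ref{cor:soft}, $\rho|_G$ is an additive conjugate of $\lambda$.

It remains to show that no countable list $\rho_1,\rho_2,\dots$ of such representations is exhaustive. Let $\phi_i$ be a pure state that defines $\rho_i$, and let $N_i=\{y\in\cA:\phi_i(y^*y)=0\}$. Put $b_i=\sum_j2^{-j}y_j^*y_j$, where $(y_j)_j$ is dense in the unit ball of $N_i$. Then $\rho_i(b_i)$ kills the cyclic vector. On the other hand, $b_i$ is injective on $\cH$. Indeed, a unit vector in its kernel would define a state vanishing on $N_i+N_i^*$, which equals $\ker\phi_i$ \cite[\S2.9]{Dixmier}. That state would be $\phi_i$, so the vector would generate an irreducible subrepresentation of $\lambda$, and there is none.

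Adding the $b_i$ to $\cB$ therefore yields a $\rho$ that is inequivalent to every $\rho_i$. They remain inequivalent on $G$, because a unitary intertwiner for $G$ also intertwines the images of the projections $p_P$ and $p_f$.
\end{proof}

\section{Additive conjugacy for polycyclic groups}\label{sec:polycyclic}

Let $G$ be virtually polycyclic, so that $R$ is left and right Noetherian. Let $G\cc^\pi\cH$ be nonzero, and put $S=\pi(R)$. This ring of operators is closed under adjoints, and hence is semiprime. Call its non-zero-divisors \emph{regular}. By Goldie's theorem, the regular elements satisfy both Ore conditions, and inverting them embeds $S$ in a semisimple Artinian ring $\Sigma$. (See \cite[Chapters 1 and 2]{MR} for these facts.) By the Ore condition,
\[
\cT=\{v\in\cH: cv=0\text{ for some regular }c\in S\}
\]
is a $G$-invariant linear subspace.

\begin{lemma}\label{lem:torsion-free}
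Every subrepresentation $\cH'\subseteq\cH$ with $\cH'\cap\cT=0$ is soft.
\end{lemma}
\begin{proof}
Ranges and kernels of matrices over $S$ are taken in powers of $\cH'$, unless we indicate otherwise. If $c$ is regular then so is $c^*$. Hence $c$ is injective on $\cH'$ and has dense range.

For a right submodule $V\subseteq\Sigma^n$, choose a matrix $B$ over $S$ whose columns generate $V$, and set $[V]=\overline{\ran B}$. If $B'$ is another choice, then $B'c=BX$ for some regular $c$ and some matrix $X$ over $S$, so that $\overline{\ran B'}\subseteq\overline{\ran B}$. By symmetry, $[V]$ is well defined.

We claim that if $V$ is the kernel in $\Sigma^n$ of a matrix $A$ over $S$, then $[V]=\ker A$. Since $AB=0$, it is enough to show that the matrix $Z=\binom{A}{B^*}$ is injective on $(\cH')^n$. Suppose that $Zu=0$ with $u\in\Sigma^n$. Then $u\in V$, so $uc=Bs$ for some regular $c$ and some column $s$ over $S$. Thus $(Bs)^*(Bs)=s^*B^*uc=0$. As $S$ consists of operators, $Bs=0$, and so $u=0$. Since $\Sigma$ is semisimple, $Z$ therefore has a left inverse over $\Sigma$. Clearing denominators gives $Z'Z=c'I$, with $Z'$ a matrix over $S$ and $c'$ regular. The claim follows.

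Consequently $\overline{f^*\cH'(Q)}=[f^*\Sigma(Q)]$ for every $f\colon P\to Q$. Softness now follows from the descending chain condition for right submodules of $\Sigma^n$.
\end{proof}

\begin{lemma}\label{lem:kernel-soft}
If $\pi$ has the kernel condition, then $\cT=\ker c$ for some regular $c\in S$, and $\pi$ is soft.
\end{lemma}
\begin{proof}
Suppose that $c$ is regular and $v\in\cT\setminus\ker c$. Then $cv\in\cT$, so $acv=0$ for some regular $a$. Thus $ac$ is regular and has a strictly larger kernel than $c$. By the kernel condition this cannot be repeated forever, which gives the first assertion.

For the second we use Noetherian induction on the annihilator of $\cH$ in $R$. By the first assertion $\cT$ is closed, so $\cH=\cT\oplus\cT^\perp$. The summand $\cT^\perp$ is soft by Lemma~\ref{lem:torsion-free}. The summand $\cT$ inherits the kernel condition, and its annihilator is strictly larger because $c\ne0$. So it is soft as well.
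\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polycyclic}]
(1) Sufficiency follows from Corollary~\ref{cor:soft}. For necessity, let $\xi$ be an additive conjugacy, and construct $E$, $F$ and $U$ from it as in the proof of Theorem~\ref{thm:main}. Let $\pi_1$ and $\pi_1'$ be the representations on $E(R)$ and $F(R)$. They are soft by Claim~\ref{clm:kernel} and Lemma~\ref{lem:kernel-soft}. They have the same profile because $\xi E(R)=F(R)$. The operator $U_R$ gives a bounded invertible intertwiner between their orthogonal complements, which are therefore conjugate by polar decomposition.

(2) If $\cT=0$ then $\pi$ is soft, by Lemma~\ref{lem:torsion-free}. Suppose that $\cT\ne0$ and that $\pi$ is not rigid. By Proposition~\ref{prop:stability} there is a soft subsystem $F$ with $F(R)\ne0$, and by irreducibility $F(R)=\cH$. So $\pi$ has the kernel condition, and $\cT=\ker c$ with $c$ regular. This is a nonzero closed invariant subspace, so it equals $\cH$. Then $c=0$, a contradiction.
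\end{proof}

We end with $G=\Z$, so that $R=\Q[x^{\pm1}]$. Let $T$ denote the action of the generator. For a monic irreducible $p\in\Q[x]$ put $\cH_p=\ker p(T)$. These subspaces are pairwise orthogonal. Let $\cH_\infty$ be the orthogonal complement of their span. The next result extends the classification in \cite[\S5]{CHT} from irreducible representations to all representations.

\begin{theorem}\label{thm:Z}
Representations of $\Z$ on $\cH$ and $\cK$ are additive conjugates if and only if the following hold.
\begin{enumerate}
\item $\cH_p$ and $\cK_p$ are conjugate for all but finitely many $p$.
\item For every $p$, and also for $p=\infty$, $\cH_p=0$ if and only if $\cK_p=0$.
\item Each $p$ has a root in the spectrum of $T$ on $\cH_\infty$ if and only if it has a root in the spectrum of $T$ on $\cK_\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every nonzero element of $R$ is injective on $\cH_\infty$, so $\cH_\infty$ is soft by Lemma~\ref{lem:torsion-free}. As $R$ is a principal ideal domain, the Smith normal form shows that the profile of a torsion-free module is determined by the set of elements of $R$ that act surjectively on it. The element $0$ is surjective on $\cH_\infty$ exactly when $\cH_\infty=0$. A nonzero element is surjective exactly when it is invertible, that is, when none of its irreducible factors has a root in the spectrum. By Corollary~\ref{cor:soft}, $\cH_\infty$ and $\cK_\infty$ are thus additive conjugates if and only if (3) holds and (2) holds for $p=\infty$.

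Assume (1)--(3). For each of the finitely many exceptions in (1), $\cH_p$ and $\cK_p$ are vector spaces of dimension $\fc$ over the number field $\Q[x]/(p)$, and so are isomorphic modules. The Hilbert direct sums of the remaining $\cH_p$ and $\cK_p$ are conjugate. Together with the previous paragraph, this shows that $\cH\cong\cK$ as modules.

For the converse, note that (1)--(3) are preserved when conjugate summands are added to both sides. By Theorem~\ref{thm:polycyclic} we may therefore assume that $\cH$ and $\cK$ are soft. The kernel condition then shows that only finitely many $\cH_p$ and $\cK_p$ are nonzero, which gives (1). An additive conjugacy maps each $\cH_p$ onto $\cK_p$, and so it induces an additive conjugacy between the quotients $\cH_\infty$ and $\cK_\infty$. This gives (2) and (3).
\end{proof}

\end{document}
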